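\documentclass[oneside,reqno]{amsart}
\usepackage[totalheight=22 true cm, totalwidth=15 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,enumerate,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\de}{\delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ul}{\underline}
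\newcommand{\tQ}{\widetilde{Q}}

\title[Regular singular equations with parameters]{Regular singular differential equations with parameters and free differential proalgebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any differentially closed field of characteristic zero. We show that the parameterized differential Galois group of the family of all regular singular equations over $k(x)$ is the free differential proalgebraic group on $|k|$ generators. This remains true on any curve, with irregular singularities allowed, and with the singularities confined to any set of $|k|$ points. It can fail for smaller sets.
\end{abstract}

\maketitle

\section{Introduction}

Differential Galois theory has a refinement, developed by Cassidy and Singer \cite{CS07}, for equations that depend on parameters. The parameters are modeled by commuting derivations $\Delta=\{\partial_1,\ldots,\partial_m\}$ of the base field $k$, which always has characteristic zero. Here is how the two theories compare over $k(x)$.

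\medskip
\noindent
\begin{tabularx}{\textwidth}{c|>{\centering\arraybackslash}X|>{\centering\arraybackslash}X}
 & Without parameters & With parameters\\ \hline
1 & $k$ is algebraically closed. & $k$ is differentially closed.\\ \hline
2 & Galois groups are linear algebraic groups. They record the algebraic relations among solutions. & Galois groups are linear differential algebraic groups. They also record relations involving derivatives in the parameters.\\ \hline
3 & Every group occurs \cite{Har05}, even for a regular singular equation \cite{SW25}. & If $k$ is universal, a group occurs if and only if it has a finitely generated Kolchin dense subgroup \cite{MS12,Dre14}.\\ \hline
4 & The group of all regular singular equations is free on $|k|$ generators for $k=\C$ \cite{Wib22} and for countable $k$ \cite{BW26}. & ?\\ \hline
5 & Matzat's conjecture: the group of all equations is free on $|k|$ generators \cite{BHHW21,FW22}. & ?
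\end{tabularx}
\medskip

We supply both missing entries.

\begin{theoremA}[Theorem \ref{theo: main}]
Let $k$ be a differentially closed field of characteristic zero with $m\geq 0$ commuting derivations. The parameterized differential Galois group of the family of all regular singular differential equations over $k(x)$ is the free $\Delta$-proalgebraic group on a set of cardinality $|k|$.

More generally, let $C$ be a smooth connected projective curve over $k$ and let $Y\subseteq X\subseteq C(k)$ with $|X|=|k|$. The same conclusion holds for the family of all equations over $k(C)$ with singularities in $X$ and irregular singularities in $Y$.
\end{theoremA}

Wibmer's theorem \cite[Thm.~A]{Wib22} is the case $m=0$, $k=\C$ of the first statement. The case $m=0$ of the second contains the theorem of Bell and Wibmer \cite{BW26} for infinite sets of singularities, as well as Matzat's conjecture, proved by Feng and Wibmer \cite{FW22}. We use none of these results. For $m\geq 1$ we know of no earlier freeness theorem. In this case Theorem~A says that the ordinary Galois group of the family has a basis consisting of automorphisms that commute with $\partial_1,\ldots,\partial_m$. It follows that the solution of the parameterized inverse problem in row~3 is valid over every differentially closed field (Corollary~\ref{cor: inverse}).

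The proofs in \cite{Wib22} and \cite{BW26} first establish freeness for finite $X$ and then pass to a limit. With parameters this route is closed. Over the differential closure of $\C(t)$, the group belonging to $X=\{0,1,t,\infty\}$ is not free, and freeness can also fail for infinite $X$ with $|X|<|k|$ (Example~\ref{ex: Manin}). So the hypothesis on $X$ cannot be dropped. There is a group theoretic obstacle as well. The groups in row~3 are not closed under fibre products, so they do not make up a formation as in \cite{Wib20}. For instance, let $G$ be the semidirect product of the three-dimensional Heisenberg group over $k$ with $\operatorname{SL}_2(k)$. Then $G$ is finitely generated, but its fibre square over $k^2\rtimes\operatorname{SL}_2(k)$ is $G\times\Ga(k)$, which is not if $m\geq1$.

As in \cite{Wib20,Wib22}, we recognize free groups through embedding problems. We break these up according to their kernels, in the tradition of \cite{Kov69,Har05}. The difficulty is to make the solutions compatible with $\Delta$. For vector kernels, the finite dimensionality of de Rham cohomology turns this into a consistent system of linear differential equations over $k$. For toric and semisimple kernels the equations are nonlinear. They are those of Manin's map \cite{Man63} and of isomonodromic deformations \cite{Mal83}. We prescribe the residues so that they alone determine the Galois group. Then any solution of these equations will do, and $k$ need not be universal.

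Section~2 fixes notation and contains the counterexamples. Section~3 is group theory, Section~4 solves the nonlinear equations, and Section~5 proves Theorem~A.

\section{Preliminaries and Notation}

Throughout, $(k,\Delta)$ is differentially closed: every nonzero finitely generated $k$-$\Delta$-algebra admits a $\Delta$-morphism to $k$. We write $k_0$ for the field of $\Delta$-constants and $k\Delta$ for the $k$-span of $\Delta$, and we put $\kappa=|k|$. Algebraic groups are affine and defined over $k$. Representations are finite dimensional.

\subsection{Free $\Delta$-proalgebraic groups}

A \emph{$\Delta$-proalgebraic group} $G$, or \emph{$\Delta$-group} for short, is given by a commutative Hopf algebra $k\{G\}$ that is a $k$-$\Delta$-algebra whose structure maps commute with $\Delta$. Forgetting $\Delta$ gives a proalgebraic group $\ul{G}$. We identify $G$ with the group of $\Delta$-morphisms $k\{G\}\to k$. Morphisms and cocycles of $\Delta$-groups are always understood to come from morphisms of $k$-$\Delta$-algebras.

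We call $G$ \emph{$\Delta$-algebraic} if $k\{G\}$ is a finitely generated $k$-$\Delta$-algebra. Such groups are the Kolchin closed subgroups of the groups $\Gl_n(k)$. They satisfy the descending chain condition on closed subgroups, and morphisms between them have closed images \cite{Cas72}. Every $\Delta$-group is the projective limit of its $\Delta$-algebraic quotients. By the chain condition, a projective limit of cosets of closed subgroups of $\Delta$-algebraic groups is nonempty, exactly as in \cite[\S2]{HM57}. Hence quotient maps are surjective, $G$ is Zariski dense in $\ul G$, and the isomorphism theorems hold. For an algebraic group $\G$, a morphism $G\to\G(k)$ is the same as a morphism $\ul G\to\G$. In particular, $G$ and $\ul G$ have the same representations.

A subset \emph{generates} $G$ if it lies in no proper closed subgroup. We call $G$ \emph{admissible} if all its $\Delta$-algebraic quotients are finitely generated, and \emph{small} if the $k$-$\Delta$-algebra $k\{G\}$ is generated by fewer than $\kappa$ elements. A map $I\to G$ \emph{converges to $1$} if in each $\Delta$-algebraic quotient almost all elements of $I$ map to $1$. The following is the differential version of \cite[Def.~2.18]{Wib20}.

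\begin{defi}
The \emph{free $\Delta$-proalgebraic group} on a set $I$ is a $\Delta$-group $\Gamma_\Delta(I)$ with a map $I\to\Gamma_\Delta(I)$ that is universal among maps converging to $1$ from $I$ to $\Delta$-groups.
\end{defi}

To construct it, consider the representations $\rho$ over $k$ of the abstract free group on $I$ that are trivial on almost all of $I$. Their matrix coefficients form a Hopf algebra of $k$-valued functions. It is stable under $\Delta$, acting on values, because $\left(\begin{smallmatrix}\rho&\partial_i\rho\\0&\rho\end{smallmatrix}\right)$ is again such a representation. This Hopf algebra is $k\{\Gamma_\Delta(I)\}$. Thus $\ul{\Gamma_\Delta(I)}$ is the free proalgebraic group on $I$. The group $\Gamma_\Delta(I)$ is generated by $I$, so it is admissible.

\subsection{Zariski dense subgroups of semisimple groups}\label{subsec: dense}

A subfield $F$ of $k$ is \emph{closed} if it is the field of constants of a subset of $k\Delta$. It is then algebraically closed. By \emph{coordinates} of $F$ we mean elements $\lambda_1,\ldots,\lambda_s\in F$ whose gradients $(\partial_1\lambda_l,\ldots,\partial_m\lambda_l)$ form a basis of the $k$-span of the gradients of all elements of $F$. An element of $k\Delta$ kills $F$ if and only if it kills all $\lambda_l$. So $F$ is the smallest closed subfield containing the $\lambda_l$.

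Tori and semisimple groups will be given their split structure over $\Q$. Adjoint semisimple groups are connected.

\begin{theo}[Cassidy {\cite[Thms.~15 and 19]{Cas89}}]\label{theo: Cassidy}
Let $B=B_1\times\cdots\times B_n$ be a product of adjoint simple algebraic groups. Every Zariski dense closed subgroup of $B(k)$ is conjugate to $B_1(F_1)\times\cdots\times B_n(F_n)$ for some closed subfields $F_j$.
\end{theo}

The nonzero elements of $F_j$ are the eigenvalues of $B_j(F_j)$ on $\Lie B_j$. An automorphism of $B_j$ that maps $B_j(F_j)$ into itself is defined over $F_j$. In particular, the subgroups in the theorem are their own normalizers in $B(k)$, which is why no connectedness assumption is needed. Cassidy works over a universal field, and the statement descends to $k$ by model completeness \cite{McG00}.

\subsection{Parameterized differential Galois theory}

We refer to \cite{PS03} and \cite{CS07} for the ordinary and the parameterized theory. Let $C$ be a smooth connected projective curve over $k$ with function field $K$. Choose $x\in K\smallsetminus k$ and put $\de=\frac{d}{dx}$. We extend every derivation $D$ of $k$ to $K$ by $Dx=0$. Then $D$ commutes with $\de$, it extends to each completion $K_p$, and
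\begin{equation}\label{eq: res}
\res_p\big(D(a)\,dx\big)=D\big(\res_p(a\,dx)\big)\qquad\text{for } a\in K_p.
\end{equation}

A point $p$ is a \emph{singularity} of a differential module $M$ over $(K,\de)$ if $M\otimes K_p$ is not trivial. The \emph{local group} of $M$ at $p$ is the ordinary differential Galois group of $M\otimes K_p$. For $Y\subseteq X\subseteq C(k)$ with $X\neq\emptyset$, let $\mathcal F_{X,Y}$ be the category of modules whose singularities lie in $X$ and which are regular singular outside $Y$. Let $L/K$ be its parameterized Picard-Vessiot extension, and let
$$\Pi=\Pi_{X,Y}$$
be its parameterized Galois group. This is the group of automorphisms of $L/K$ that commute with $\de$ and $\Delta$.

If $\Phi$ is a fundamental matrix of $\de(y)=Ay$, then $\left(\begin{smallmatrix}\Phi&\partial_i\Phi\\0&\Phi\end{smallmatrix}\right)$ is a fundamental matrix of the \emph{prolongation}, the equation with matrix $\left(\begin{smallmatrix}A&\partial_iA\\0&A\end{smallmatrix}\right)$. Taking $\Phi$ over $K_p$, we see that prolongation creates no singularities. Extensions of regular singular modules are regular singular, so $\mathcal F_{X,Y}$ is stable under prolongation. Therefore $L$ is also the ordinary Picard-Vessiot extension of $\mathcal F_{X,Y}$, and $\ul\Pi$ is the ordinary Galois group. The representations of $\Pi$ correspond to the objects of $\mathcal F_{X,Y}$, and $k\{\Pi\}$ has cardinality $\kappa$. A closed subgroup of finite index of $\Pi$ is the group $\Pi_{X',Y'}$ of a finite cover of $C$ unramified outside $X$, where $X'$ and $Y'$ are the preimages of $X$ and $Y$.

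The letter $S$ always denotes a finite nonempty subset of $X$, and $\Pi_S=\Pi_{S,S\cap Y}$. A morphism from $\Pi$ to a $\Delta$-algebraic group factors through some $\Pi_S$.

\begin{lemma}\label{lemma: exact}
The functor $W\mapsto Z^1(\Pi_S,W)$ on representations of $\Pi_S$ is exact and has finite dimensional values.
\end{lemma}
\begin{proof}
The representation $W$ corresponds to a vector bundle with connection $M$ on the affine curve $C\smallsetminus S$, and $H^1(\Pi_S,W)=H^1_{\mathrm{dR}}(C\smallsetminus S,M)$. This space is finite dimensional and right exact in $M$. Since coboundaries lift along surjections, $Z^1$ is right exact too. Left exactness is clear.
\end{proof}

Let $R$ be a closed normal subgroup of $\Pi$. We call $p\in X$ \emph{new} for $R$ if it is not a singularity of any representation of $\Pi/R$.

\begin{lemma}\label{lemma: new}
If $|X|=\kappa$ and $\Pi/R$ is small, there are infinitely many new points for $R$. If $p$ is new and $\psi\colon\Pi\to\G(k)$ is a morphism, then the Zariski closure $\overline{\psi(R)}$ contains the local group of $\psi$ at $p$.
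\end{lemma}
\begin{proof}
Each generator of $k\{\Pi/R\}$ lies in some $k\{\Pi_S\}$, so fewer than $\kappa$ points fail to be new. A faithful representation of $\overline{\psi(\Pi)}/\overline{\psi(R)}$ is a representation of $\Pi/R$, so the local group at a new point acts trivially on it.
\end{proof}

For $D\in k\Delta$, a module with matrix $A$ is \emph{$D$-integrable} if
\begin{equation}\label{eq: int}
D(A)=\de(A_D)+[A_D,A]
\end{equation}
for some matrix $A_D$ over $K$. This does not depend on the choice of a basis.

\begin{lemma}\label{lemma: integrable}
Let $\rho$ be the representation of $\Pi$ that corresponds to $M$.
\begin{enumerate}[\upshape(i)]
\item If $M$ is $D$-integrable, then $D$ kills the eigenvalues of all $\rho(g)$.
\item If in some basis $D$ kills the entries of all $\rho(g)$, then $M$ is $D$-integrable.
\item If $M$ is $D$-integrable and $M\otimes K_p$ has matrix $\operatorname{diag}(\mu_j)\,\de(z)/z$, with $\mu_j\in k$ and $z$ a local parameter, then $D\mu_j=0$ for all $j$.
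\end{enumerate}
\end{lemma}
\begin{proof}
Write $g(\Phi)=\Phi\rho(g)$. In (i), the matrix $P=\Phi^{-1}(D\Phi-A_D\Phi)$ is killed by $\de$, so it is fixed by $g$. This gives $D\rho(g)=[\rho(g),P]$, and so $D$ kills the traces of all powers of $\rho(g)$. In (ii), the matrix $A_D=D(\Phi)\Phi^{-1}$ is fixed by $\Pi$ and satisfies \eqref{eq: int}. For (iii), take residues of the diagonal entries of \eqref{eq: int} and use \eqref{eq: res}.
\end{proof}

\subsection{Equations of rank one}\label{subsec: rank one}

Let $\mathcal H=\Omega_{K/k}/dK$. Derivations of $k$ act on it by $D[a\,dx]=[D(a)\,dx]$. The classes without residues form the space $H^1_{\mathrm{dR}}(C)$, whose dimension is twice the genus. The classes with residues in a given finite set form a finite dimensional space, which is stable under $\Delta$ by \eqref{eq: res}.

The equations $\de(y)=a$ identify $\Hom(\Pi,\Ga(k))$ with the space of classes in $\mathcal H$ that have no residues outside $X$. This identification commutes with $\Delta$. If $\eta=a\,dx$ has only simple poles and its residues outside $X$ are integers, then $\de(y)=ay$ defines a character $\chi_\eta\colon\Pi\to k^\times$. Since $\de(\partial_iy/y)=\partial_ia$, we have
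\begin{equation}\label{eq: dlog}
\partial_i\chi_\eta/\chi_\eta=\partial_i[\eta].
\end{equation}

The following example shows what goes wrong when $|X|<\kappa$. It is not used later.

\begin{ex}\label{ex: Manin}
Let $\Delta=\{\partial\}$ and let $t\in k$ satisfy $\partial t=1$. Take $K=k(x)$, $Y=\emptyset$ and $X\supseteq\{0,1,t,\infty\}$. Let $\Pi'$ be the subgroup of index two that belongs to the elliptic curve $\mathcal E\colon y^2=x(x-1)(x-t)$. The \emph{Manin kernel} $\mathcal K$ is the Kolchin closure of the torsion subgroup of $\mathcal E(k)$. We use the following facts (see \cite{Man63,Mar00}). The group $\mathcal K$ is the kernel of Manin's map, it is strongly minimal and orthogonal to the constants, and its points that are algebraic over $k_0(t)$ are torsion.

By \eqref{eq: dlog}, the characters $\Pi'\to k_0^\times$ without singularities are the $\chi_\eta$, where $\eta$ is a form on $\mathcal E$ with simple poles, integer residues and $\partial[\eta]=0$. Let $P(\eta)\in\mathcal E(k)$ be the sum of the residue divisor of $\eta$. It depends only on $\chi_\eta$. We claim that the points $P(\eta)$ make up $\mathcal K$. They form a subgroup, which is definable because $\eta$ can be taken with at most two poles, and which contains the torsion points (take $\eta=\frac1n\frac{df}{f}$). So it contains $\mathcal K$. Conversely, by \cite{Sei58} we may view the coefficients of $\eta$ as meromorphic functions of $t$. The periods of $\eta$ are then constant. By the reciprocity law for differentials of the first and third kind, the elliptic logarithm of $P(\eta)$ is a combination of the periods of $dx/y$ with constant coefficients. So Manin's map kills $P(\eta)$.

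(a) Let $k$ be the differential closure of $\C(t)$ and let $X=\{0,1,t,\infty\}$. The generic type of $\mathcal K$ is not isolated over $\C(t)$, because there are infinitely many torsion points. Hence $\mathcal K$ consists of torsion points. Suppose that $\Pi$ is free. A basis has more than one element, since $(\Z/2)^3$ is a quotient of $\Pi$. So $\Pi\to\Pi/\Pi'$ lifts to a morphism with infinite image to the dihedral group $k_0^\times\rtimes\Z/2$. Let $\chi$ be its restriction to $\Pi'$. The four local groups are commutative and map onto $\Z/2$, so they meet the torus inside $\{\pm1\}$. Thus $\chi^2$ has no singularities, and $\chi^2=\chi_\eta$ as above. As $P(\eta)$ is torsion, some positive power of $\chi$ equals $\chi_\omega$ with $\omega$ holomorphic and $\partial[\omega]=0$. The Kodaira-Spencer class of $\mathcal E$ is nonzero, so $\omega=0$. Then $\chi$ has finite order, a contradiction.

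(b) Let $\kappa$ be uncountable. Adjoin $\kappa$ independent generic points of the Manin kernel to $\Q(t)$, and let $k$ be the differential closure of the result. By orthogonality $k_0=\overline{\Q}$. The group $\Pi'$ has $\kappa$ characters with values in $k_0^\times$, and inducing them gives $\kappa$ morphisms $\Pi\to\Gl_2(k_0)$. So a basis of $\Pi$ would have at least $\kappa$ elements. If $|X|<\kappa$, there are fewer than $\kappa$ morphisms $\Pi\to\Z/2$, and $\Pi$ is not free.
\end{ex}

\section{Elementary kernels and embedding problems}

\begin{defi}\label{defi: elementary}
A closed normal subgroup $N$ of a $\Delta$-group $E$ is \emph{elementary} if there are an algebraic group $\G$, a normal algebraic subgroup $B$ of $\G$ and a morphism $\rho\colon E\to\G(k)$, injective on $N$, such that one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $B$ is finite and $\rho(N)=B(k)$.
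\item $B$ is a vector group and $\rho(N)\subseteq B(k)$.
\item $B$ is a torus and $\rho(N)=B(k_0)$.
\item $B$ is adjoint semisimple and, for a suitable split structure, $\rho(N)=B(F)$ with $F$ a closed subfield.
\end{enumerate}
\end{defi}

We then identify $N$ with $\rho(N)$. In case (b), conjugation makes $V=B(k)$ a representation of $E/N$.

\begin{lemma}\label{lemma: filtration}
Let $N$ be a closed normal subgroup of $E$ that is $\Delta$-algebraic. There is a chain $N=N_0\supseteq\cdots\supseteq N_r=1$ of closed normal subgroups of $E$ such that each $N_i/N_{i+1}$ is elementary in $E/N_{i+1}$.
\end{lemma}
\begin{proof}
By the chain condition it suffices to find $N_1\neq N$ when $N\neq1$. The chain condition also provides a Zariski dense morphism $\rho\colon E\to\G(k)$ that is injective on $N$. The Zariski closure $\mathbf N$ of $\rho(N)$ is normal in $\G$. It has a nontrivial quotient $B=\mathbf N/\mathbf N_1$, with $\mathbf N_1$ normal in $\G$, that is finite, or a vector group, or a torus, or adjoint semisimple with $\G$ permuting the simple factors transitively. Let $N_1$ be the kernel of the Zariski dense morphism $N\to B(k)$.

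In the first two cases we are done. In the last case Theorem~\ref{theo: Cassidy} applies, and the fields $F_j$ agree by transitivity. Now let $B$ be a torus. If the image of $N$ lies in $B(k_0)$, it equals $B(k_0)$, since closed subgroups of $B(k_0)$ are algebraic. Otherwise we take for $N_1$ the preimage of $B(k_0)$ instead. Logarithmic derivatives embed $N/N_1$ into a power of $\Ga(k)$, so $\ul{N/N_1}$ is commutative and prounipotent. Any representation of $E/N_1$ that is faithful on $N/N_1$ then puts us in case (b).
\end{proof}

By a \emph{compact $\Delta$-space} we mean a projective limit of finite dimensional $k$-vector spaces, with commuting continuous additive operators $\partial_1,\ldots,\partial_m$ that satisfy the Leibniz rule. An element is \emph{horizontal} if all $\partial_i$ kill it.

\begin{lemma}\label{lemma: horizontal}
A continuous linear surjection of compact $\Delta$-spaces that commutes with $\Delta$ is surjective on horizontal elements.
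\end{lemma}
\begin{proof}
The continuous dual $\mathcal M$ of a compact $\Delta$-space is a module over the ring $k[\Delta]$ of differential operators, and the horizontal elements form $\Hom_{k[\Delta]}(\mathcal M,k)$. So we must show that $k$ is an injective $k[\Delta]$-module. Let $J$ be a left ideal and let $f\colon J\to k$ be $k[\Delta]$-linear. The elements $P(y)-f(P)$ with $P\in J$ generate a proper $\Delta$-ideal of the differential polynomial ring $k\{y\}$. A zero of this ideal in $k$ extends $f$ to $k[\Delta]$. Baer's criterion now applies.
\end{proof}

We will use this as follows. Let $G$ be a $\Delta$-group such that $Z^1(G,W)$ is finite dimensional for all representations $W$. Let $V$ be a representation of $G$, and let $N$ be a subquotient of $V$ by $G$-stable closed subgroups. The group $\ul V$ is the projective limit of the jet spaces of $V$, which are iterated extensions of $V$ by itself. Hence its subquotient $\ul N$ is a projective limit $\varprojlim W$ of representations of $G$ \emph{whose composition factors all occur in $V$}. It is the dual of the $k[\Delta]$-module $\mathcal M$ of additive functions in $k\{N\}$, so it is a compact $\Delta$-space whose horizontal elements form $N$.

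The elements of
$$Z^1(\ul G,\ul N)=\varprojlim Z^1(G,W)$$
are the $k$-linear maps $c\colon\mathcal M\to k\{G\}$ that satisfy the cocycle identity. This identity is linear in $c$, and the structure maps occurring in it commute with $\Delta$. So the operators $c\mapsto\partial_i\circ c-c\circ\partial_i$ make $Z^1(\ul G,\ul N)$ a compact $\Delta$-space. Its horizontal elements are the cocycles $G\to N$. Evaluation $Z^1(\ul G,\ul N)\to\ul N$ at an element of $G$ commutes with $\Delta$.

Criteria for finite generation of special classes of groups are given in \cite{Sin13,MOS14,MOS15}. We need one that applies to all groups.

\begin{prop}\label{prop: fg}
A $\Delta$-algebraic group $G$ is finitely generated if and only if $H^1(G,W)$ is finite dimensional for every irreducible representation $W$.
\end{prop}
\begin{proof}
By left exactness, the condition is equivalent to $\dim Z^1(G,W)<\infty$ for all representations $W$. It is necessary because a cocycle is determined by its values on generators. It passes to quotients of $G$. For the converse we may therefore assume, by Lemma~\ref{lemma: filtration}, that $G/N$ is finitely generated for some elementary $N$.

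In cases (a), (c) and (d) the group $N$ is itself finitely generated. In case (c), take an element whose coordinates are distinct primes. In case (d), take finitely many elements of $B(\overline\Q)$ that generate a Zariski dense subgroup. Add elements of $B(F)$ so that each coordinate $\lambda_l$ of $F$ occurs as an eigenvalue on each $\Lie B_j$. These elements generate $B(F)$ by Theorem~\ref{theo: Cassidy} and the remarks after it.

In case (b), choose $\gamma_1,\ldots,\gamma_n\in G$ such that evaluation $Z^1(G,W)\to W^n$ is injective for every composition factor $W$ of $V$. By left exactness it is injective for every representation with these composition factors. So a cocycle with values in a subquotient of $V$ is zero if it vanishes at all $\gamma_j$. Let $G_1$ be generated by the $\gamma_j$ and by lifts of finitely many generators of $G/N$. Then $N_1=G_1\cap N$ is normal in $G$, and $G/N_1=(N/N_1)\rtimes(G_1/N_1)$. The projection $G\to N/N_1$ is a cocycle that vanishes at all $\gamma_j$. Hence $N_1=N$ and $G_1=G$.
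\end{proof}

Together with Lemma~\ref{lemma: exact}, this gives:

\begin{cor}\label{cor: admissible}
The group $\Pi_{X,Y}$ is admissible.
\end{cor}

\begin{lemma}\label{lemma: supplement}
Let $E$ be admissible, let $N$ be a $\Delta$-algebraic closed normal subgroup, and let $E_1$ be a closed subgroup with $E_1N=E$. Then $E$ is generated by $E_1$ and finitely many elements of $N$.
\end{lemma}
\begin{proof}
Let $U$ range over the kernels of the $\Delta$-algebraic quotients of $E$. The closed subgroups $E_1U$ intersect in $E_1$. By the chain condition in $N$, some $U$ satisfies $E_1U\cap N=E_1\cap N$. Then $E_1U=E_1(E_1U\cap N)=E_1$, so $U\subseteq E_1$. Now lift finitely many generators of $E/U$ to $E$, and write each lift as a product of an element of $E_1$ and an element of $N$.
\end{proof}

The next theorem is modeled on the characterization of free proalgebraic groups as saturated groups in \cite[Thm.~3.42]{Wib20}.

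\begin{theo}\label{theo: characterization}
Let $G$ be an admissible $\Delta$-group such that $k\{G\}$ has cardinality $\kappa$. Then $G$ is free on a set of cardinality $\kappa$ if and only if it has the following property.
\begin{enumerate}
\item[\upshape(E)] Let $\beta\colon G\twoheadrightarrow Q$ and $\alpha\colon\tQ\twoheadrightarrow Q$ be quotient maps, where $Q$ is small, $\tQ$ is admissible and $\ker(\alpha)$ is $\Delta$-algebraic. Then there is a quotient map $\phi\colon G\twoheadrightarrow\tQ$ with $\alpha\phi=\beta$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\Gamma=\Gamma_\Delta(I)$ with $|I|=\kappa$. We first verify (E) for $\Gamma$. Choose a $\Delta$-algebraic quotient $H$ of $\tQ$ into which $N=\ker(\alpha)$ embeds. Then $\tQ=Q\times_{H/N}H$; in particular $\tQ$ is small. Lift the image in $H/N$ of each $i\in I$ to $H$, lifting $1$ to $1$. This defines a morphism $\phi_0\colon\Gamma\to\tQ$ with $\alpha\phi_0=\beta$. By Lemma~\ref{lemma: supplement}, $\tQ$ is generated by $\phi_0(\Gamma)$ and some $v_1,\ldots,v_n\in N$. As $\tQ$ is small, $\phi_0$ sends infinitely many elements of $I$ to $1$. Sending $n$ of them to $v_1,\ldots,v_n$ instead gives $\phi$.

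Conversely, let $G$ satisfy (E). Enumerate $k\{G\}$ and $k\{\Gamma\}$ by the ordinals $\nu<\kappa$. We construct an increasing chain of common quotients of $G$ and $\Gamma$, starting with the trivial group and taking projective limits at limit ordinals. Let $Q$ be the quotient reached at stage $\nu$. Choose a $\Delta$-algebraic quotient $H$ of $G$ such that $k\{H\}$ contains the $\nu$-th element of $k\{G\}$, and let $\tQ$ be the image of $G$ in $Q\times H$. By (E) for $\Gamma$, the group $\tQ$ is also a quotient of $\Gamma$ over $Q$. Then repeat this step with the roles of $G$ and $\Gamma$ exchanged. Each stage adds finitely many generators to $k\{Q\}$, so $Q$ is small at every stage $\nu<\kappa$. The limit of the chain is isomorphic both to $G$ and to $\Gamma$.
\end{proof}

\section{Isomonodromic deformations}

In both lemmas of this section we first solve the problem over a $\Delta$-field extension $k'$ of $k$. The solution involves finitely many algebro-geometric data and finitely many identities between rational functions and their derivatives. All of these are defined over a finitely generated $k$-$\Delta$-subalgebra of $k'$, in which we may invert any finite set of nonzero elements. A $\Delta$-morphism from this algebra to $k$ then gives a solution over $k$. We call this step \emph{specialization}.

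\begin{lemma}\label{lemma: rank one}
Let $w_1,\ldots,w_m\colon\Pi\to\Ga(k)$ be morphisms with $\partial_iw_j=\partial_jw_i$ for all $i,j$. Then there is a character $\chi\colon\Pi\to k^\times$ with $\partial_i\chi/\chi=w_i$ for all $i$.
\end{lemma}
\begin{proof}
The $w_i$ lie in the finite dimensional space $\mathcal H_S\subseteq\mathcal H$ of classes with residues in some $S$. Make $\mathcal H_S\oplus k$ a compact $\Delta$-space by $\partial_i(0,1)=(-w_i,0)$. Applying Lemma~\ref{lemma: horizontal} to the projection to $k$, we find $\xi\in\mathcal H_S$ with $\partial_i\xi=w_i$ for all $i$. By \eqref{eq: dlog} it suffices to find a form $\eta$ with simple poles, and with integer residues outside $X$, such that $[\eta]-\xi$ is horizontal. Subtracting from $\xi$ a form with simple poles and the same residues, we may assume that $\xi\in H^1_{\mathrm{dR}}(C)$.

Let $g$ be the genus of $C$, let $\omega_1,\ldots,\omega_g$ be a basis of the holomorphic forms, and fix $P_0\in C(k)$. Let $k'$ be the function field of $C^g\times\mathbb A^g$, with generic point $(P_1,\ldots,P_g,u_1,\ldots,u_g)$. Choose a form $\eta_0$ over $k(P_1,\ldots,P_g)$ with simple poles and residue divisor $P_1+\cdots+P_g-gP_0$. Put $\eta=\eta_0+\sum u_j\omega_j$. By \eqref{eq: res}, every derivation of $k'$ maps $[\eta]-\xi$ into $H^1_{\mathrm{dR}}(C_{k'})$.

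We claim that the $k'$-linear map
$$\Der(k'/k)\to H^1_{\mathrm{dR}}(C_{k'}),\qquad D\mapsto D([\eta]-\xi)=[D\eta],$$
is bijective. Both spaces have dimension $2g$. The form $D\eta$ has no residues, so it is holomorphic outside $P_1,\ldots,P_g$. It has a double pole at $P_j$ if $D(x(P_j))\neq0$, and no pole there otherwise. If $D\eta=df$, then $f$ has at most simple poles at the $P_j$ and no others. A generic divisor of degree $g$ is nonspecial, so $f$ is constant. Thus $D\eta=0$, which forces $D$ to kill first $k(P_1,\ldots,P_g)$ and then the $u_j$. This proves the claim.

Consequently each $\partial_i$ has a unique extension to $k'$ that kills $[\eta]-\xi$. The commutator of two such extensions lies in $\Der(k'/k)$ and kills $[\eta]-\xi$, so it is zero. Hence $k'$ is a $\Delta$-field extension of $k$ over which $\eta$ solves the problem, and we specialize.
\end{proof}

\begin{lemma}\label{lemma: isomonodromy}
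Let $C'\to C$ be a Galois cover with group $O$, and let $O$ act on a connected linear algebraic group $B$, with group and action defined over $\Q$. Fix a faithful representation of $B$ over $\Q$ and a closed subfield $F$ of $k$. Let $\omega$ be an $O$-invariant $\Lie B$-valued form on $C'$ with simple poles, whose residues lie in $(\Lie B)(F)$.

Then there is an $O$-equivariant $B$-bundle on $C'$ with a logarithmic connection, with the same poles as $\omega$ and with conjugate residues, whose associated differential module is $D$-integrable for every $D\in k\Delta$ that kills $F$.
\end{lemma}
\begin{proof}
Extend coordinates $\lambda_1,\ldots,\lambda_s$ of $F$ to elements $u_1,\ldots,u_r,\lambda_1,\ldots,\lambda_s$ of $k$ whose gradients form a basis of $k^m$. Let $D_1,\ldots,D_m$ be the dual basis of $k\Delta$. The $D_i$ commute, because their commutators lie in $k\Delta$ and kill these $m$ elements. The derivations in $k\Delta$ that kill $F$ are spanned by $D_1,\ldots,D_r$.

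On $\Lambda=k[[\tau_1,\ldots,\tau_r]]$ let $D_i$ act as $\partial/\partial\tau_i$ for $i\leq r$, and on the coefficients for $i>r$. The Taylor morphism (cf.\ \cite{Ume96})
$$\iota\colon k\to\Lambda,\qquad a\mapsto\sum_{\nu\in\mathbb N^r}\frac{D_1^{\nu_1}\cdots D_r^{\nu_r}(a)}{\nu!}\,\tau^\nu$$
commutes with all $D_i$. Expressing $\Delta$ through the $D_i$, we see that $\iota$ makes the fraction field $k'$ of $\Lambda$ a $\Delta$-field extension of $k$. The map $\iota$ is the identity modulo $\tau$, and on $F$ it is the inclusion of constant power series.

Let $(\mathcal C,\mathcal Z)$ be the base change along $\iota$ of $C'$ and the polar divisor $Z$ of $\omega$. Its closed fibre is $(C',Z)$. On the formal completion of $\mathcal C$, consider bundles with an integrable connection in all directions, including those of the $\tau_i$, with logarithmic poles along $\mathcal Z$. Restriction to the closed fibre is a tensor equivalence from these to the logarithmic connections on $(C',Z)$. Indeed, this is a local statement. Locally the formal pair is the product of its closed fibre with $\operatorname{Spf}\Lambda$, and a connection is the pullback of its sheaf of sections killed by the $\partial/\partial\tau_i$.

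So the connection defined by $\omega$ on the trivial $B$-bundle extends canonically, and hence $O$-equivariantly, to the formal completion. By the local description, its residues are conjugate to those of $\omega$, viewed as constant power series. These agree with their images under $\iota$, as they are defined over $F$. A connection is a splitting of an Atiyah sequence of coherent sheaves. Therefore Grothendieck's existence theorem algebraizes the bundle, the action of $O$ and the connection in all directions. Over $k'$, the components of the connection along $D_1,\ldots,D_r$ are matrices $A_{D_i}$ satisfying \eqref{eq: int}. This solves the problem over $k'$, and we specialize.
\end{proof}

\section{Main result}

From now on $\Pi=\Pi_{X,Y}$ with $|X|=\kappa$. We solve an embedding problem in two steps. We first find a lift, and then make it surjective by twisting with a cocycle that is singular at new points.

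\begin{lemma}\label{lemma: algebraic lift}
Let $B$ be a normal subgroup of an algebraic group $\G$, and assume that $B$ is finite commutative or a vector group. Then every morphism $\Pi\to(\G/B)(k)$ lifts to $\G(k)$.
\end{lemma}
\begin{proof}
The morphism corresponds to a $\G/B$-torsor with connection on some affine curve $C\smallsetminus S$. The obstruction to lifting the torsor lies in the second \'etale cohomology group of a twist of $B$. This twist is a finite locally constant sheaf or a vector bundle, so the group vanishes. The connection lifts because the curve is affine.

A connection is regular singular at a point if and only if the exponential torus of its local group is trivial \cite[Ch.~3]{PS03}. Since $B$ contains no nontrivial torus, the lifted connection is regular singular outside $Y$. It therefore defines a morphism $\Pi\to\G(k)$, and a conjugate of this morphism is the desired lift.
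\end{proof}

\begin{prop}\label{prop: split}
Every quotient map $E\twoheadrightarrow\Pi$ with elementary kernel $N$ has a section. In case \textup{(d)} it can be chosen so that $\Pi$ acts on $B$ by pinned automorphisms.
\end{prop}
\begin{proof}
We go through the cases of Definition~\ref{defi: elementary}.

(a) Let $N'$ be the center of $N$. Then $E/N'=\Pi\times_{\Out(N)}\Aut(N)$. The morphism $\Pi\to\Out(N)$ lifts to $\Aut(N)$, because it factors through the free profinite group $\pi_1(C\smallsetminus S)$ for some $S$. So we may assume that $N$ is commutative. Then $E=\Pi\times_{(\G/B)(k)}\G(k)$, and Lemma~\ref{lemma: algebraic lift} applies.

(b) Lift $\Pi\to(\G/B)(k)$ to $\psi\colon\Pi\to\G(k)$ by Lemma~\ref{lemma: algebraic lift}, and view $\psi$ as a map on $E$. Then $u(e)=\rho(e)\psi(e)^{-1}$ is a cocycle $E\to V$ that is the identity on $N$. Modulo $N$ it comes from a cocycle $\bar u\colon\Pi_S\to V/N$ for some $S$. The map
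$$Z^1(\ul{\Pi_S},\ul V)\to Z^1(\ul{\Pi_S},\ul{V/N})$$
is surjective, since by Lemma~\ref{lemma: exact} it is a projective limit of surjections of finite dimensional spaces. By Lemma~\ref{lemma: horizontal}, $\bar u$ lifts to a cocycle $u'\colon\Pi\to V$. Now $u-u'$ is a cocycle $E\to N$ that is the identity on $N$. Its zero set is a complement to $N$.

(c) The group $E$ acts on the torus $B$ through a finite quotient $\Pi/\Pi'$, of order $d$ say. Let $E'$ be the preimage of $\Pi'$. In a faithful representation of $\G$, the weight spaces of $B$ are stable under $E'$. Their determinants restrict to generators of a subgroup of finite index of the character group of $B$. So there is a morphism $\chi\colon E'\to B(k)$ that is the $n$-th power map on $N$, for some $n\geq1$.

The logarithmic derivatives of the coordinates of $\chi$ vanish on $N=B(k_0)$, so they are additive characters of $\Pi'$. By Lemma~\ref{lemma: rank one}, applied to $\Pi'$, some morphism $\chi'\colon\Pi'\to B(k)$ has the same logarithmic derivatives. Then $\chi/\chi'$ is a morphism $E'\to N$. Its corestriction is a cocycle $u\colon E\to N$ that is the $nd$-th power map on $N$. The subgroup $\{e\in E\mid u(e)=1\}$ therefore maps onto $\Pi$ with finite kernel, and case (a) applies to it.

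(d) Conjugation preserves $B(F)$, so it gives a morphism from $E$ to $\Aut(B)(F)=B(F)\rtimes\Out(B)$, where $\Out(B)$ acts by pinned automorphisms. This morphism maps $N$ isomorphically onto $B(F)$. The preimage of $\Out(B)$ is a complement to $N$.
\end{proof}

In the next two propositions, $R$ is a closed normal subgroup of $\Pi$ such that $\Pi/R$ is small.

\begin{prop}\label{prop: vector}
Let $V$ be a representation of $\Pi/R$, let $v_1,\ldots,v_n\in V$, and let $N$ be the smallest $\Pi$-stable closed subgroup of $V$ that contains them. Then there is a cocycle $c\colon\Pi\to N$ with $c(R)=N$.
\end{prop}
\begin{proof}
Let $S$ contain the singularities of $V$. Choose distinct new points $p_1,\ldots,p_n\notin S$ and put $S'=S\cup\{p_1,\ldots,p_n\}$. Let $W$ be the semisimplification of $V$, and let $M$ be the corresponding bundle with connection on the affine curve $C\smallsetminus S$. There are $M$-valued forms with simple poles at the $p_j$ and arbitrary residues. Each defines an extension of the trivial module by $M$, and so a cocycle in $Z^1(\Pi_{S'},W)$. Let $\gamma_j$ be the element $\log z\mapsto\log z+1$ of the local group at $p_j$, in an algebraic quotient of $\ul\Pi$ through which all of $Z^1(\Pi_{S'},W)$ factors. The value of the cocycle at $\gamma_j$ is the residue at $p_j$, under a fixed isomorphism of $W$ with the fibre of $M$. So evaluation at $\gamma_1,\ldots,\gamma_n$ is a surjection
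\begin{equation}\label{eq: eval}
Z^1(\Pi_{S'},W)\to W^n.
\end{equation}

Surjectivity is a Zariski open condition on $(\gamma_1,\ldots,\gamma_n)$. By Lemma~\ref{lemma: new} we can therefore replace the $\gamma_j$ by elements of $R$. By Lemma~\ref{lemma: exact}, the map \eqref{eq: eval} is then surjective for every representation $W$ of $\Pi_{S'}$ whose composition factors occur in $V$. Hence $Z^1(\ul{\Pi_{S'}},\ul N)\to\ul N^n$ is surjective. Lemma~\ref{lemma: horizontal} gives a cocycle $c\colon\Pi\to N$ with $c(\gamma_j)=v_j$ for all $j$. The restriction of $c$ to $R$ is a $\Pi$-equivariant morphism, so $c(R)=N$.
\end{proof}

\begin{prop}\label{prop: reductive}
Let $O$ be a finite quotient of $\Pi/R$. Let $N$ be a finite group with an action of $O$, or let $N=B(F)$, where either $B$ is a torus and $F=k_0$, or $B$ is adjoint semisimple and $F$ is a closed subfield. In the last two cases let $O$ act by automorphisms of $B$ defined over $\Q$. Then there is a cocycle $c\colon\Pi\to N$ with $c(R)=N$.
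\end{prop}
\begin{proof}
We must lift $\Pi\to O$ to a morphism $\psi\colon\Pi\to N\rtimes O$ with $\psi(R)=N$. Let $\Pi'$ be the kernel of $\Pi\to O$, and let $C'\to C$ be the corresponding cover. It is unramified over new points.

Suppose first that $N$ is finite. Let $S$ contain the branch points, and choose $|N|$ new points $p_j\notin S$. By Riemann's existence theorem, the \'etale fundamental group of $C\smallsetminus(S\cup\{p_j\}_j)$ has a basis consisting of inertia generators at the $p_j$ and lifts of a basis of $\pi_1(C\smallsetminus S)$. Send the former onto $N$ and the latter to their images in $O$. Then $\psi(R)=N$ by Lemma~\ref{lemma: new}.

Now let $N=B(F)$, and let $T$ be a split maximal torus of $B$. Choose $h\in(\Lie T)(\overline\Q)$ on which no nonzero character of $T$ has a rational value. We make a finite list of elements of $(\Lie B)(F)$ with sum zero. If $B$ is a torus, the list is $h,-h$. If $B$ is semisimple, it is
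$$h,\quad e,\quad \lambda_1h_0,\ \ldots,\ \lambda_sh_0,\quad\text{and further nilpotent elements.}$$
Here $e$ is regular nilpotent, $h_0$ is the sum of the positive coroots, and the $\lambda_l$ are coordinates of $F$. The sum can be made zero because the nilpotent elements span $(\Lie B)(F)$.

Choose points of $C'$ over distinct new points, one for each member of the list. There is a $\Lie B$-valued form with simple poles at these points and with these residues. Summing its $O$-translates gives an invariant form $\omega$ with the same residues at the chosen points. Apply Lemma~\ref{lemma: isomonodromy} to $\omega$, using the adjoint representation if $B$ is semisimple. The resulting equivariant connection is a regular singular $B\rtimes O$-connection on $C$ with singularities in $X$. It defines a lift $\psi\colon\Pi\to B(k)\rtimes O$. By Lemma~\ref{lemma: integrable}(i), the eigenvalues of $\psi(\Pi')$ lie in $F$.

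No member of the list has a nonzero integer eigenvalue on $\Lie B$. So at each chosen point the connection is formally equivalent to its residue times $dz/z$. Let $\mathbf H\subseteq B$ be the Zariski closure of $\psi(R)$. By Lemma~\ref{lemma: new}, $\mathbf H$ contains the local group at the point with residue $h$, which is a maximal torus. After a conjugation we may assume that it is $T$.

If $B$ is a torus, it follows that $\psi(R)=\psi(\Pi')=B(k_0)$. The group $B(k)/B(k_0)$ is uniquely divisible, so $H^1(O,B(k)/B(k_0))=0$. Hence a $B(k)$-conjugate of $\psi$ takes values in $B(k_0)\rtimes O$, as required.

Let $B$ be semisimple. We claim that $\mathbf H=B$. The Lie algebra $\mathfrak u$ of the unipotent radical of $\mathbf H$ is stable under $\psi(\Pi)$. Its determinant is a regular singular module of rank one over $K$. Let $\sigma$ be the sum of the roots of $T$ in $\mathfrak u$. The sum of the exponents of a rank one module is an integer, which gives
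$$\sigma(h)+n_1\lambda_1+\cdots+n_s\lambda_s\in\Q\qquad\text{for some }n_l\in\Z.$$
Taking gradients shows that all $n_l$ vanish. So $\sigma=0$ by the choice of $h$. The roots in $\mathfrak u$ lie in a positive system, and hence $\mathfrak u=0$. Thus $\mathbf H^\circ$ is reductive of maximal rank. It contains a regular unipotent element, from the local group at the point with residue $e$. Such an element commutes with no nontrivial semisimple element of $B$, so $\mathbf H^\circ$ has trivial center. A proper connected reductive subgroup of maximal rank has nontrivial center (Borel and de Siebenthal). This proves the claim.

By Theorem~\ref{theo: Cassidy} we may conjugate $\psi$ so that $\psi(R)=\prod B_j(F_j)$. This group is its own normalizer in $B(k)$, so it equals $\psi(\Pi')$. The eigenvalues lie in $F$, so $F_j\subseteq F$. Conversely, let $D\in k\Delta$ kill $F_j$. By Lemma~\ref{lemma: integrable}(ii), the module over $k(C')$ attached to $\Lie B_j$ is $D$-integrable. At the point with residue $\lambda_lh_0$ it is diagonal and has $2\lambda_l$ among its exponents. So $D\lambda_l=0$ for all $l$ by Lemma~\ref{lemma: integrable}(iii). Hence $F_j=F$ and $\psi(R)=B(F)$. Finally, $\psi(\Pi)$ normalizes $B(F)$, so it lies in $B(F)\rtimes O$.
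\end{proof}

It remains to put the two steps together.

\begin{theo}\label{theo: main}
Let $k$ be a differentially closed field of characteristic zero, let $C$ be a smooth connected projective curve over $k$, and let $Y\subseteq X\subseteq C(k)$ with $|X|=|k|$. Then $\Pi_{X,Y}$ is isomorphic to the free $\Delta$-proalgebraic group on a set of cardinality $|k|$.
\end{theo}
\begin{proof}
By Corollary~\ref{cor: admissible} and Theorem~\ref{theo: characterization}, we have to verify (E) for $\Pi$. Quotients of admissible groups are admissible, and an extension of a small group by a $\Delta$-algebraic group is small. By Lemma~\ref{lemma: filtration} and induction, we may therefore assume that $N=\ker(\alpha)$ is elementary.

Proposition~\ref{prop: split}, applied to $\tQ\times_Q\Pi$, gives a morphism $\phi_0\colon\Pi\to\tQ$ with $\alpha\phi_0=\beta$. In case (d) we choose it as stated there. Let $R=\ker(\phi_0)$. The group $\Pi/R$ embeds into $\tQ$, so it is small. It acts on $N$ by conjugation.

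In cases (a), (c) and (d) put $N'=N$. In case (b), Lemma~\ref{lemma: supplement} gives $v_1,\ldots,v_n\in N$ that generate $\tQ$ together with $\phi_0(\Pi)$, and we let $N'$ be the smallest $\Pi$-stable closed subgroup containing them. In every case $N'$ is normal in $\tQ$ and $\phi_0(\Pi)N'=\tQ$. By Proposition~\ref{prop: vector} or Proposition~\ref{prop: reductive}, there is a cocycle $c\colon\Pi\to N'$ with $c(R)=N'$.

Then $\phi=c\cdot\phi_0$ is a morphism with $\alpha\phi=\beta$. Its image contains $\phi(R)=N'$, and $\phi$ agrees with $\phi_0$ modulo $N'$. So $\phi$ is surjective.
\end{proof}

The $\Delta$-algebraic quotients of a free group of infinite rank are exactly the finitely generated groups. With Proposition~\ref{prop: fg} we obtain the following. For $K=k(x)$ and $k$ universal, the equivalence of (i), (ii) and (iii) is due to Mitschi and Singer \cite{MS12} and Dreyfus \cite{Dre14}, who used analytic methods.

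\begin{cor}\label{cor: inverse}
Let $K$ be a one-variable function field over a differentially closed field $k$ of characteristic zero. For a linear differential algebraic group $G$ over $k$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $G$ is the parameterized Galois group of an equation over $K$.
\item $G$ is the parameterized Galois group of a regular singular equation over $K$.
\item $G$ has a finitely generated Kolchin dense subgroup.
\item $H^1(G,W)$ is finite dimensional for every irreducible representation $W$ of $G$.
\end{enumerate}
\end{cor}

\subsection{Open Questions}
We prove no freeness result for $|X|<|k|$. Without parameters, this range is treated for $C=\mathbb P^1$ and $Y=\emptyset$ in \cite{Wib22} ($k=\C$) and in \cite{BW26} ($k$ countable). With parameters, Example~\ref{ex: Manin} shows that a further hypothesis is needed. In both parts of the example, a Manin kernel and the field of constants have different cardinalities. This cannot happen if $k$ is saturated in the sense of model theory. Is $\Pi_{X,\emptyset}$ free for every nonempty $X$ when $k$ is saturated?

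\end{document}
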